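\documentclass[10pt]{article}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\fm}{\mathfrak m}

\title{On the spectral gap of spatio-spectral limiting operators\\ for arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S,\Sigma\subset\R^d$ be measurable sets, possibly of infinite measure, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the min-max eigenvalues of the spatio-spectral limiting operator $T=B_\Sigma P_SB_\Sigma$. The uncertainty principles of Amrein--Berthier and Nazarov bound $\lambda_1$ away from $1$ when $|S||\Sigma|$ is finite. We prove that the lower eigenvalues alone give such a bound: for $n\ge2$ and $0<\gamma<1/2$,
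\[
\lambda_n\le \tfrac12-\gamma\quad\Longrightarrow\quad 1-\lambda_1\ge\exp\bigl(-\exp\bigl(C\gamma^{-1}n^2\log(n/\gamma)\bigr)\bigr),
\]
where $C$ is an absolute constant. In particular, $(S,\Sigma)$ is a strong annihilating pair whenever the essential norm of $T$ is less than $1/2$. The result holds when $B_\Sigma$ is replaced by any projection commuting with translations in one direction, and in that class the threshold $1/2$ is optimal. If $T$ belongs to a Schatten class, we obtain the single-exponential bound $1-\lambda_1\ge\exp(-C_p(1+\tr T^p)^{p+2})$ for every $1\le p<\infty$.
\end{abstract}

\section{Introduction}

Let $S,\Sigma\subset\R^d$ be measurable. We write $P_Sf=\chi_Sf$ and $B_\Sigma f=\mathcal F^{-1}[\chi_\Sigma\widehat f\,]$, and we consider the \emph{spatio-spectral limiting operator} $T=B_\Sigma P_SB_\Sigma$ on $L^2(\R^d)$. This operator need not be compact, so we define
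\[
\lambda_n(T)=\inf_{\operatorname{codim}V=n-1}\ \sup_{f\in V,\ \|f\|=1}\langle Tf,f\rangle,\qquad \lambda_\infty(T)=\lim_{n\to\infty}\lambda_n(T).
\]
Thus $\lambda_1(T)=\|T\|$, and $\lambda_\infty(T)$ is the essential norm of $T$. The pair $(S,\Sigma)$ is \emph{strongly annihilating} if $\lambda_1(T)<1$. Since $\|P_S+B_\Sigma\|\le1+\|P_SB_\Sigma\|$, such a pair satisfies the uncertainty inequality
\[
\|f\|^2\le\frac{2}{1-\lambda_1(T)}\Bigl(\|f-P_Sf\|^2+\|f-B_\Sigma f\|^2\Bigr),\qquad f\in L^2(\R^d).
\]

Sets of finite measure are strongly annihilating \cite{AB,Be}. In that case $\tr T=(2\pi)^{-d}|S||\Sigma|$, and the theorem of Nazarov \cite{Na}, extended to $d\ge2$ by Jaming \cite{Ja}, reads
\begin{equation}\label{nazarov}
1-\lambda_1(T)\ge\exp\bigl(-C_d(1+\tr T)\bigr).
\end{equation}

The trace is a crude count of the degrees of freedom in $S\times\Sigma$. It can be large, or infinite, because of a long tail of small eigenvalues. This raises the question that we address here: \emph{is the gap $1-\lambda_1(T)$ controlled by the number of eigenvalues above a fixed threshold, with no assumption on the size or shape of the sets?} We have not seen the question stated in this generality in print. Our first theorem answers it affirmatively.

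Only one property of $B_\Sigma$ is used. We call an orthogonal projection $Q$ on $L^2(\R^d)$ \emph{admissible} if it commutes with all translations in the first variable, and we put $T_S=QP_SQ$. Every $B_\Sigma$ is admissible.

\begin{theorem}\label{thm1}
Let $Q$ be admissible and let $S\subset\R^d$ be measurable. If $\lambda_n(T_S)\le\frac12-\gamma$ for some $n\ge2$ and $\gamma\in(0,\frac12)$, then
\[
1-\lambda_1(T_S)\ge\exp\Bigl(-\exp\bigl(C\gamma^{-1}n^2\log(n/\gamma)\bigr)\Bigr),
\]
where $C$ is an absolute constant. In particular, $\lambda_\infty(T_S)<\frac12$ implies $\lambda_1(T_S)<1$.
\end{theorem}

The threshold cannot be raised.

\begin{theorem}\label{thm2}
There are a triangle $S\subset\R^2$ and an admissible projection $Q$ such that $\lambda_\infty(T_S)=\frac12$ and $\lambda_1(T_S)=1$.
\end{theorem}

When the eigenvalues decay at a power rate, one exponential can be removed.

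\begin{theorem}\label{thm3}
Let $Q$ be admissible, let $S\subset\R^d$ be measurable, and let $1\le p<\infty$. Then
\[
1-\lambda_1(T_S)\ge\exp\bigl(-C_p(1+\tr T_S^{\,p})^{p+2}\bigr),
\]
where $C_p$ depends only on $p$.
\end{theorem}

The idea behind Theorem \ref{thm1} is easiest to see when $f=Qf=P_Sf$ exactly. The difference of $f$ and a small translate of $f$ is supported in two copies of $S$, so one copy carries half of its energy. If $\lambda_\infty<1/2$, this difference cannot escape to high frequencies, and hence $\partial_1f\in L^2$. The derivative is again supported in $S$. We would then have a nonzero finite-dimensional space invariant under $\partial_1$, which is impossible.

For approximately concentrated functions this reasoning breaks down, because a function that is small on a rough set need not have a small derivative there. We repair it in two stages. A pigeonhole argument over frequency scales finds a scale at which one can differentiate, at the price of averaging $S$. Repeated differentiation then confines the function to a frequency interval that carries fewer degrees of freedom.

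\begin{remark}[Sets that are thin only at infinity]\label{thin}
Call $S$ \emph{$\epsilon$-thin at infinity} if its density in the ball $B(x,1/|x|)$ is at most $\epsilon$ for all large $|x|$. Theorem \ref{thm1} gives an $\epsilon_d>0$ such that any two sets that are $\epsilon_d$-thin at infinity are strongly annihilating, however large their bounded parts are.

Indeed, split $S=S_0\cup S_1$ and $\Sigma=\Sigma_0\cup\Sigma_1$ along a large ball $B(0,a)$. The operator $P_{S_0}B_{\Sigma_0}$ is compact, and $\|P_{S_1}B_{\Sigma_1}\|\le C_d\sqrt\epsilon$ by the estimates of \cite{SVW}. By the Plancherel--P\'olya inequality, $\|P_{S_0}B_E\|^2$ is at most $C_d$ times the largest density of $E$ in a ball of radius $1/a$. Taking for $E$ the part of $\Sigma_1$ far from the origin, we see that $P_{S_0}B_{\Sigma_1}$ has essential norm at most $C_d\sqrt\epsilon$. The remaining term is symmetric, so $\lambda_\infty(T)\le C_d\epsilon$.
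\end{remark}

\subsection{Comparison to previous results}

For sets of infinite measure, the known criteria rest on geometric hypotheses. The Logvinenko--Sereda theorem treats the case in which one set is bounded; see \cite{HJ}. Shubin, Vakilian and Wolff \cite{SVW} treat sets that are $\epsilon$-thin everywhere, by showing that the whole norm of $T$ is small. Bounded sets can be added to these by perturbation, as in \cite[Corollary 3.5]{GJ} for the Fourier--Bessel transform, but then $\epsilon$ depends on their size. Remark \ref{thin} removes this dependence for the Fourier transform. Amit and Olevskii \cite{AO} show that a set of finite measure and a set of density zero need not be strongly annihilating.

On the operator side, if $T$ is compact and $1$ is not an eigenvalue, then $\lambda_1<1$; this observation is a standard tool in \cite{HJ}. It gives no constant. Compactness holds for some sets of infinite measure, such as the very thin sets of Samuelsen \cite{Sa}. Theorem \ref{thm1} gives an effective bound for every compact $T$, and it does not require compactness. Theorem \ref{thm3} gives a bound of the type \eqref{nazarov} in every Schatten class.

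Counting the dimension of a space of translates is the idea of Amrein and Berthier \cite{AB}. Excluding a finite-dimensional space by differentiating its elements is familiar from control theory \cite{BLR}. Removing frequencies with first-order factors goes back to Nazarov's proof of the Tur\'an lemma \cite{Na}. The proof of Theorem \ref{thm3} adapts the spreading method of \cite{Na} and \cite{NNS}, with a Schatten norm in place of Lebesgue measure.

Our results have three limitations. First, the rates are not claimed to be sharp: for intervals, the gap is only exponentially small in $n$. Second, the projection in Theorem \ref{thm2} is not of the form $B_\Sigma$, and we do not know whether $1/2$ is the true threshold in that smaller class. Third, the theorems do not improve \eqref{nazarov} as a bound in terms of $|S||\Sigma|$, and they say nothing about the exponent $(|S||\Sigma|)^{1/d}$ predicted in \cite{Ja}.

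\subsection{Organization of the paper}

Section \ref{sec:not} fixes notation. Section \ref{sec:two} contains the averaging of sets and the two-translate estimate, and Section \ref{sec:diff} contains the differentiation lemma. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:pf1}, \ref{sec:pf2} and \ref{sec:pf3}, respectively.

\section{Notation}\label{sec:not}

\begin{itemize}
\item $C$ denotes an absolute constant, which may change from line to line, and $X\lesssim Y$ means $X\le CY$.
\item $U_tf(x)=f(x+te_1)$ and $D=-i\partial_1$, so that $U_t=e^{itD}$. The spectral measures of $D$ have no atoms.
\item $\Pi_E=\chi_E(D)$ for a Borel set $E\subset\R$. An admissible $Q$ commutes with every function of $D$. We put $H_E=\ran Q\cap\ran\Pi_E$.
\item $e_S(g)=\|g\|_{L^2(\R^d\setminus S)}$. Thus $1-\lambda_1(T_S)$ is the infimum of $e_S(f)^2$ over unit vectors $f\in\ran Q$. (We assume $Q\neq0$.)
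\item Operators act componentwise on a finite family $g=(g_0,\dots,g_j)$, and $\|g\|$ and $e_S(g)$ denote the corresponding $\ell^2$ sums.
\item The \emph{length} of a polynomial is the sum of the moduli of its coefficients. Length is submultiplicative.
\end{itemize}

\section{Controlled sets and the two-translate estimate}\label{sec:two}

In Sections \ref{sec:two}--\ref{sec:pf1} we fix $Q$, $n$, $\gamma$ and a set $S_0$ with $\lambda_n(T_{S_0})\le c:=\frac12-\gamma$. The operator $W_0=(T_{S_0}-c)_+$ has rank less than $n$ and norm at most $1$. Hence
\[
\nu(E)=\tr(W_0\Pi_E)
\]
is a non-atomic measure on $\R$ of mass at most $n$. It records the frequencies at which the large eigenvalues live. We fix the parameters
\[
\delta=\frac{\gamma}{12},\qquad m=6n,\qquad N=\Bigl\lceil\frac{2n}{\delta}\Bigr\rceil,\qquad \eta=\frac{\gamma}{2mN},\qquad K=\frac{40n}{\gamma}.
\]

\subsection{Averaging of sets}

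Let $0\le k\le mN$. We say that a set $S$ is \emph{controlled of order $k$} if there is a positive trace class operator $W$ such that $\tr(W\Pi_E)=\nu(E)$ for all Borel sets $E$, and
\[
\|P_Sh\|^2\le(1-\eta)^{-k}\bigl(c\|h\|^2+\langle Wh,h\rangle\bigr),\qquad h\in\ran Q.
\]
The set $S_0$ is controlled of order $0$. Since $(1-\eta)^{-k}\le(1-\gamma/2)^{-1}\le1+\gamma$, every controlled set satisfies
\begin{equation}\label{control}
\|P_Sh\|^2\le\Bigl(\frac12-\frac\gamma2\Bigr)\|h\|^2+\frac32\langle Wh,h\rangle,\qquad h\in\ran Q.
\end{equation}
Comparing the operator norm with the Hilbert--Schmidt norm, we also have
\begin{equation}\label{HS}
\|W^{1/2}\Pi_E\|^2\le\nu(E).
\end{equation}

\begin{lemma}\label{avg}
If $S$ is controlled of order $k<mN$ and $s>0$, then
\[
S^{s}=\bigl\{x:\ |\{t\in[0,s]:x+te_1\in S\}|>(1-\eta)s\bigr\}
\]
is controlled of order $k+1$.
\end{lemma}

\begin{proof}
We have $(1-\eta)\chi_{S^s}(x)\le s^{-1}\int_0^s\chi_S(x+te_1)\,dt$. Therefore
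\[
(1-\eta)\|P_{S^s}h\|^2\le\frac1s\int_0^s\|P_SU_{-t}h\|^2\,dt .
\]
Since $U_{-t}$ preserves $\ran Q$, the required inequality holds with $W'=s^{-1}\int_0^sU_tWU_{-t}\,dt$. Since $U_t$ commutes with $\Pi_E$, we have $\tr(W'\Pi_E)=\nu(E)$.
\end{proof}

\subsection{The core of a frequency interval}

Let $J\subset\R$ be an interval, possibly unbounded, with $\nu(J)>\delta$. Choose a \emph{core} $J_0=[\xi_0-\rho,\xi_0+\rho]\subset J$, with $\rho>0$, such that each of the two components of $J\setminus J_0$ has $\nu$-measure $\delta/2$. Put
\[
A=\frac{D-\xi_0}{\rho},\qquad V_t=e^{itA}.
\]
Thus $\Pi_{J_0}=\chi_{[-1,1]}(A)$, and $V_t$ is a unimodular multiple of $U_{t/\rho}$. For a finite family $g$, define the measure $\mu_g(E)=\|\chi_E(A)g\|^2$.

The next lemma is where the threshold $1/2$ enters.

\begin{lemma}[Two-translate estimate]\label{two}
Let $S$ be controlled and let $g$ be a finite family in $H_J$. Then, for every $\tau>0$,
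\[
\int\min(\tau^2\xi^2,1)\,d\mu_g(\xi)\le K\bigl(\tau^2\|\Pi_{J_0}g\|^2+e_S(g)^2\bigr).
\]
\end{lemma}

\begin{proof}
Both sides are additive over the family, so we may assume that $g$ is a single function. For $h\in H_J$, \eqref{HS} gives $\langle Wh,h\rangle\le2n\|\Pi_{J_0}h\|^2+2\delta\|h\|^2$. By \eqref{control},
\begin{equation}\label{half}
\|P_Sh\|^2\le\Bigl(\frac12-\frac\gamma4\Bigr)\|h\|^2+3n\|\Pi_{J_0}h\|^2,\qquad h\in H_J.
\end{equation}
Let $u=V_tg-g$. The norm of $u$ outside $S\cup(S-te_1/\rho)$ is at most $2e_S(g)$. Hence
\[
\|u\|^2\le\|P_Su\|^2+\|P_SV_{-t}u\|^2+4e_S(g)^2 .
\]
We apply \eqref{half} to $u$ and to $V_{-t}u$, and use $\|\Pi_{J_0}u\|\le|t|\,\|\Pi_{J_0}g\|$. This gives
\[
\frac\gamma2\int|e^{it\xi}-1|^2\,d\mu_g(\xi)=\frac\gamma2\|u\|^2\le6nt^2\|\Pi_{J_0}g\|^2+4e_S(g)^2.
\]
Now average over $t\in[0,\tau]$. The mean of $|e^{it\xi}-1|^2$ is $2\bigl(1-\frac{\sin\tau\xi}{\tau\xi}\bigr)\ge\frac3{10}\min(\tau^2\xi^2,1)$, and the lemma follows.
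\end{proof}

\section{Differentiation of concentrated functions}\label{sec:diff}

We keep $J$, $J_0$ and $A$ as above. Set
\[
K_1=C_1K\eta^{-3},\qquad \beta=\frac1{32K_1},
\]
where $C_1$ is a sufficiently large absolute constant.

\begin{lemma}\label{diff}
Let $S$ be controlled of order $k<mN$. Let $g$ be a finite family in $H_J$ with $\|g\|\le1$ and $e_S(g)\le\epsilon$, where $\log(1/\epsilon)\ge K_1^2$. Then there are $R\ge1$ and a set $S'$, controlled of order $k+1$, such that $g_R=\chi_{[-R,R]}(A)g$ satisfies
\[
\|Ag_R\|^2\le2K,\qquad \|g-g_R\|\le\epsilon^\beta,\qquad e_{S'}(g_R)\le\epsilon^\beta,\qquad e_{S'}(Ag_R)\le\epsilon^\beta .
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_g$. Lemma \ref{two} with $\tau=\epsilon$ gives
\begin{equation}\label{H1}
\int\min(\xi^2,\epsilon^{-2})\,d\mu\le2K.
\end{equation}
In particular $\|Ag_R\|^2\le2K$ whenever $R\le1/\epsilon$. For $1\le R\le1/\epsilon$ we define
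\[
b(R)=R^2\Bigl(\epsilon^2+\int\min(|\xi|/R,1)^4\,d\mu\Bigr),\qquad S_R=S^{1/(\rho R)}.
\]
The function $b$ is continuous, and $b\le1+2K$ by \eqref{H1}. By Lemma \ref{avg}, $S_R$ is controlled of order $k+1$.

\medskip\noindent\emph{Step 1: $b(R)$ bounds the errors.} We claim that
\begin{equation}\label{taylor}
R^2e_{S_R}(g_R)^2+e_{S_R}(Ag_R)^2\lesssim\eta^{-3}b(R).
\end{equation}
For $0\le t\le1/R$, write $V_tg_R=g_R+itAg_R+q_t$. Then $\|q_t\|^2\le\int_{|\xi|\le R}(\xi/R)^4\,d\mu\le b(R)/R^2$.

We use an elementary fact: if $G\subset[0,1]$ has measure at least $\eta$, then
\[
|v|^2+|w|^2\lesssim\eta^{-3}\int_G|v+wt|^2\,dt,\qquad v,w\in\mathbb C.
\]
It holds because the set $\{t\in[0,1]:|v+wt|<a(|v|+|w|)\}$ has measure at most $Ca$ for every $a>0$.

If $x\notin S_R$, then $x+te_1/\rho\notin S$ for a proportion at least $\eta$ of the $t\in[0,1/R]$. So, for almost every such $x$,
\[
|g_R(x)|^2+\frac{|Ag_R(x)|^2}{R^2}\lesssim\eta^{-3}R\int_0^{1/R}\Bigl(\bigl|(\chi_{\R^d\setminus S}\,g_R)(x+te_1/\rho)\bigr|^2+|q_t(x)|^2\Bigr)dt.
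\]
We integrate in $x$ and use $e_S(g_R)^2\le2\epsilon^2+2\mu(\{|\xi|>R\})\le2b(R)/R^2$. This proves \eqref{taylor}.

\medskip\noindent\emph{Step 2: a differential inequality across scales.} Let $r=\epsilon^{-4\beta}$ and $r\le R\le1/\epsilon$. We apply Lemma \ref{two} to the set $S_R$ and the family $Ag_R$, with $\tau=r^{-1/2}$. Since $\|\Pi_{J_0}Ag_R\|\le1$, \eqref{taylor} gives
\begin{equation}\label{second}
\int_{\sqrt r<|\xi|\le R}\xi^2\,d\mu\le K\Bigl(\frac1r+C\eta^{-3}b(R)\Bigr).
\end{equation}
Put $Z(R)=\int_r^Rb(s)\,ds/s$. For fixed $\xi$,
\[
\int_r^Rs\min(|\xi|/s,1)^4\,ds\le
\begin{cases}
\xi^2/(2r),&|\xi|\le\sqrt r,\\
\xi^2,&\sqrt r<|\xi|\le R,\\
R^2/2,&|\xi|>R.
\end{cases}
\]
We integrate against $\mu$ and use \eqref{H1} and \eqref{second}. If $C_1$ is large enough, we obtain
\begin{equation}\label{Z}
Z(R)\le\frac Kr+\int_{\sqrt r<|\xi|\le R}\xi^2\,d\mu+\frac{b(R)}2\le K_1\Bigl(\frac1r+b(R)\Bigr).
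\end{equation}

\medskip\noindent\emph{Step 3: choice of the scale.} Suppose that $b(R)>1/r$ for all $R\in[r,1/\epsilon]$. Then \eqref{Z} gives $Z(R)\le2K_1RZ'(R)$, so $R^{-16\beta}Z(R)$ is nondecreasing. Also $Z(er)\ge1/r$. Therefore
\[
Z(1/\epsilon)\ge r^{-1}(er\epsilon)^{-16\beta}\ge e^{-1}\epsilon^{-4\beta}\ge e^{K_1/8-1}.
\]
On the other hand, \eqref{Z} and the bound $b\le1+2K$ give $Z(1/\epsilon)\le4K_1^2$. This is a contradiction when $C_1$ is large.

Hence $b(R)\le\epsilon^{4\beta}$ for some $R\in[r,1/\epsilon]$. We take this $R$ and $S'=S_R$. Then $\|g-g_R\|^2\le b(R)\le\epsilon^{2\beta}$. By \eqref{taylor}, the two remaining errors are at most $K_1^{1/2}\epsilon^{2\beta}\le\epsilon^\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}

Let $\omega=(\beta/2)^m/(2m)$. The following proposition trades accuracy for a frequency interval of smaller $\nu$-measure.

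\begin{proposition}\label{round}
Let $S$ be controlled of order $k\le m(N-1)$, and let $J$ be an interval with $\nu(J)>\delta$. Let $f\in H_J$ be a unit vector with $e_S(f)\le\epsilon$, where $\omega\log(1/\epsilon)\ge K_1^2$. Then there are a set $S'$ controlled of order $k+m$, an interval $J'\subset J$, and a unit vector $f'\in H_{J'}$ such that
\[
\nu(J')\le\nu(J)-\delta/2,\qquad e_{S'}(f')\le\epsilon^\omega.
\]
\end{proposition}

\begin{proof}
Put $\epsilon_j=\epsilon^{(\beta/2)^j}$ and $M_j=(3K)^{j/2}$. Since $\log(1/\epsilon_m)\ge2mK_1^2$, we have $2M_m\epsilon_m\le1$ and $m\epsilon_m\le1/2$.

\medskip\noindent\emph{Step 1: $m$ derivatives.} For $0\le j\le m$ we construct $g_j\in H_J$ and a set $S_j'$, controlled of order $k+j$, such that the family $G_j=(g_j,Ag_j,\dots,A^jg_j)$ satisfies
\[
\|G_j\|\le M_j,\qquad e_{S'_j}(G_j)\le\epsilon_j,\qquad \|f-g_j\|\le\epsilon_1+\dots+\epsilon_j.
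\]
We start with $g_0=f$ and $S'_0=S$. Given $g_j$, we apply Lemma \ref{diff} to $G_j/M_j$, with $\epsilon_j$ in place of $\epsilon$. It provides $R$ and $S'_{j+1}$, and we put $g_{j+1}=\chi_{[-R,R]}(A)g_j$.

Let $\widetilde G=\chi_{[-R,R]}(A)G_j$. Then $G_{j+1}$ is a subfamily of $(\widetilde G,A\widetilde G)$. So $\|G_{j+1}\|^2\le(1+2K)M_j^2\le M_{j+1}^2$. Moreover, both $e_{S'_{j+1}}(G_{j+1})$ and $\|g_j-g_{j+1}\|$ are at most $2M_j\epsilon_j^\beta=2M_j\epsilon_{j+1}^2\le\epsilon_{j+1}$. This completes the construction.

Let $g=g_m$ and $S'=S'_m$. Then $\|g\|\ge1/2$, and
\begin{equation}\label{krylov}
e_{S'}(q(A)g)\le\epsilon_m\quad\text{for every polynomial $q$ of degree at most $m$ and length at most $1$.}
\end{equation}

\medskip\noindent\emph{Step 2: a dimension count.} The operator $W$ attached to $S'$ has trace at most $n$. So it has at most $m=6n$ eigenvalues larger than $1/6$. If $h\in\ran Q$ is orthogonal to the corresponding eigenvectors, then \eqref{control} gives $\|P_{S'}h\|^2\le\frac34\|h\|^2$, that is, $\|h\|\le2e_{S'}(h)$.

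We may choose $q$ of degree at most $m$ and length $1$ so that $q(A)g$ satisfies these orthogonality conditions. By \eqref{krylov},
\begin{equation}\label{small}
\|q(A)g\|\le2\epsilon_m.
\end{equation}

\medskip\noindent\emph{Step 3: an approximate eigenvector.} Factor
\[
q(\xi)=a\prod_{l=1}^{m'}\frac{\xi-z_l}{1+|z_l|},\qquad m'\le m.
\]
Each factor in the product has length $1$, so $|a|\ge1$. Define
\[
h_0=g,\qquad h_l=\frac{A-z_l}{1+|z_l|}\,h_{l-1},\qquad \kappa=(4\epsilon_m)^{1/m}.
\]
Since $\epsilon_m^{1/m}=\epsilon^{2\omega}$, we have $\kappa\le4\epsilon^{2\omega}\le1/4$.

If $\|h_l\|>\kappa\|h_{l-1}\|$ for all $1\le l\le m'$, then $\|h_{m'}\|>\kappa^m/2=2\epsilon_m$, contrary to \eqref{small}. Let $l$ be the first index with $\|h_l\|\le\kappa\|h_{l-1}\|$. Then $\|h_{l-1}\|\ge\kappa^{m-1}/2=2\epsilon_m/\kappa$. Put $h=h_{l-1}/\|h_{l-1}\|$ and $z=z_l$. By \eqref{krylov} and the choice of $l$,
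\[
e_{S'}(h)\le\kappa/2,\qquad \|(A-z)h\|\le\kappa(1+|z|).
\]

\medskip\noindent\emph{Step 4: the new interval.} Let $I=\{\xi\in\R:|\xi-z|\le(1+|z|)/2\}$. This is an interval, and $\|\chi_{\R\setminus I}(A)h\|\le2\kappa$. Hence $f'=\chi_I(A)h/\|\chi_I(A)h\|$ satisfies $e_{S'}(f')\le5\kappa\le\epsilon^\omega$. It belongs to $H_{J'}$, where $J'=J\cap(\xi_0+\rho I)$.

Finally,
\[
\max(|1-z|,|1+z|)\ge\sqrt{1+|z|^2}>(1+|z|)/2,
\]
so $I$ does not contain both $1$ and $-1$. Therefore $J'$ misses one of the two components of $J\setminus J_0$, and $\nu(J')\le\nu(J)-\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that a unit vector $f\in\ran Q$ satisfies $e_{S_0}(f)\le\epsilon$, where $\log(1/\epsilon)=K_1^2\omega^{-N}$. Starting from $S=S_0$ and $J=\R$, we apply Proposition \ref{round} as long as $\nu(J)>\delta$. Since $\nu(\R)\le n$, the process stops after at most $N$ rounds. The hypotheses on the order and on the error hold in each round.

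At the end we have a controlled set $S$, an interval $J$ with $\nu(J)\le\delta$, and a unit vector $f'\in H_J$ with $e_S(f')\le\exp(-K_1^2)$. But \eqref{control} and \eqref{HS} give
\[
\|P_Sf'\|^2\le\frac12-\frac\gamma2+\frac{3\delta}2\le\frac12,
\]
a contradiction. Hence
\[
1-\lambda_1(T_{S_0})\ge\exp(-2K_1^2\omega^{-N}).
\]
It remains to note that $\log K_1\lesssim\log(n/\gamma)$, that $\log(1/\omega)\lesssim n\log(n/\gamma)$, and that $N\lesssim n/\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}

Let $S=\{(x,y):0<x<y<1\}$ and $f=\chi_S$. In this section, hats denote the Fourier transform in $x$ only. Thus
\[
\widehat f(\xi,y)=\frac{1-e^{-i\xi y}}{i\xi}\,\chi_{(0,1)}(y).
\]
Let $\varphi_\xi=\widehat f(\xi,\cdot)/\|\widehat f(\xi,\cdot)\|_{L^2(\R)}$, and define $Q$ by
\[
\widehat{Qh}(\xi,\cdot)=\langle\widehat h(\xi,\cdot),\varphi_\xi\rangle\,\varphi_\xi .
\]
This is an admissible projection, and $Qf=P_Sf=f$. Hence $\lambda_1(T_S)=1$.

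Let $L>1$. The operator $P_SQ\Pi_{[-L,L]}$ is compact, since its squared Hilbert--Schmidt norm is
\[
\frac1{2\pi}\int_{-L}^L\int_S|\varphi_\xi(y)|^2\,dx\,dy\,d\xi\le\frac L\pi .
\]

Now let $h\in H_{\R\setminus[-L,L]}$. Then $h(x,y)=(k(x)-k(x-y))\chi_{(0,1)}(y)$ for some $k\in L^2(\R)$ with $\widehat k=0$ on $[-L,L]$, and
\[
\|h\|^2=\frac1{2\pi}\int|\widehat k(\xi)|^2\cdot2\Bigl(1-\frac{\sin\xi}\xi\Bigr)d\xi\ge2\Bigl(1-\frac1L\Bigr)\|k\|^2.
\]
On the other hand, $\int_0^y(|k(x)|^2+|k(x-y)|^2)\,dx=\int_{-y}^y|k|^2\le\|k\|^2$. Therefore
\[
\|P_Sh\|^2\le\|k\|^2+2|\langle\Gamma k,k\rangle|,
\]
where $\Gamma$ is the integral operator whose kernel is the indicator of the bounded set $\{(x,x'):x'<0<x<x'+1\}$.

The operator $\Gamma$ is compact, and the projections onto frequencies $|\xi|>L$ tend strongly to $0$. So $|\langle\Gamma k,k\rangle|\le o(1)\|k\|^2$ as $L\to\infty$, uniformly in $k$. It follows that $\|P_SQ\Pi_{\R\setminus[-L,L]}\|^2\le\frac12+o(1)$, and hence $\lambda_\infty(T_S)\le\frac12$. Since $\lambda_1(T_S)=1$, Theorem \ref{thm1} forces equality. \qed

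\section{Proof of Theorem \ref{thm3}}\label{sec:pf3}

The parameters of Sections \ref{sec:two}--\ref{sec:pf1} are no longer in use. We shrink $S$ repeatedly. Each step lowers $\tr T_S^p$ by a definite amount and multiplies $e_S(f)$ by a bounded factor.

\subsection{Preliminaries}

Suppose that $\tr T_S^p<\infty$. The operator $Y=P_SQP_S$ has the same nonzero eigenvalues as $T_S$. So $\fm_S(E)=\tr(P_EY^p)$ is a measure with an integrable density supported in $S$, of total mass $\tr T_S^p$. Jensen's inequality $\langle Yu,u\rangle^p\le\langle Y^pu,u\rangle$, applied to the normalized eigenvectors of $P_EYP_E$, gives
\begin{equation}\label{jensen}
\tr T_E^p\le\fm_S(E),\qquad E\subset S.
\end{equation}

We use the Tur\'an--Nazarov inequality \cite[Theorem I]{Na}. It states that if $u(t)=\sum_{j=1}^mc_je^{ia_jt}$ with real $a_j$, and $G$ is a subset of positive measure of an interval $I$, then $\sup_I|u|\le(C|I|/|G|)^{m-1}\sup_G|u|$. Apply it to the part of $G$ on which $|u|^2$ is at most twice its mean over $G$. This part has at least half the measure of $G$, so
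\begin{equation}\label{turan}
\|u\|_{L^2(I)}\le(C|I|/|G|)^m\|u\|_{L^2(G)}.
\end{equation}

The next lemma is a version of the spectral lemma in \cite{Na,NNS}, with a cruder constant and a short proof.

\begin{lemma}\label{spectral}
Let $\mu$ be a non-atomic probability measure on $\R$, let $m\ge1$ and $\tau>0$, and put $\theta(\xi)=\min(1,\tau|\xi|)$. Suppose that for each $t\in(0,\tau]$ there is a polynomial $q$, of degree at most $m$ and length $1$, with $\|q(e^{it\xi})\|_{L^2(\mu)}\le\epsilon$. Then there are distinct real numbers $a_1,\dots,a_m$ such that
\[
\int\prod_{j=1}^m\theta(\xi-a_j)^2\,d\mu(\xi)\le C^{m^2}\epsilon^2.
\]
\end{lemma}

\begin{proof}
Define
\[
G_k(t)=\int\prod_{i<j\le k}|e^{it\xi_i}-e^{it\xi_j}|^2\,d\mu^{\otimes k},\qquad \Theta_k=\int\prod_{i<j\le k}\theta(\xi_i-\xi_j)^2\,d\mu^{\otimes k}.
\]
By Heine's formula, $G_k(t)/k!$ is the Gram determinant of $1,e^{it\xi},\dots,e^{i(k-1)t\xi}$ in $L^2(\mu)$. Hence
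\[
G_{m+1}(t)\le(m+1)\,\|\widetilde q(e^{it\xi})\|_{L^2(\mu)}^2\,G_m(t)
\]
for every monic polynomial $\widetilde q$ of degree $m$.

We obtain $\widetilde q$ from $q$ by reflecting the zeros outside the unit circle into the disc, normalizing, and multiplying by a power of the variable. On the circle, $|q|/|\widetilde q|$ equals the Mahler measure of $q$, which is at least $2^{-m}$. Thus $G_{m+1}(t)\le(m+1)4^m\epsilon^2G_m(t)$.

For $0<t\le\tau$ we have $|e^{ita}-1|\le2\theta(a)$, so $G_m(t)\le C^{m^2}\Theta_m$. Also
\[
\frac1\tau\int_0^\tau\log|e^{ita}-1|\,dt\ge\log\theta(a)-C,
\]
so Jensen's inequality gives $\tau^{-1}\int_0^\tau G_{m+1}(t)\,dt\ge C^{-m^2}\Theta_{m+1}$. Therefore $\Theta_{m+1}\le C^{m^2}\epsilon^2\Theta_m$.

Finally, $\Theta_m>0$, and $\Theta_{m+1}/\Theta_m$ is a weighted average of the integral in the lemma over $m$-tuples of distinct points. One of these tuples satisfies the required bound.
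\end{proof}

\subsection{Shrinking the set}

Fix $M\ge1$, and set
\[
m=\lceil3^pM\rceil,\qquad b=\frac{M}{8(2m)^p}.
\]

\begin{proposition}\label{shrink}
There is a number $\Lambda\ge1$, with $\log\Lambda\le C_pm^2$, that has the following property. Suppose that $\tr T_S^p\le M$, and that $f\in\ran Q$ is a unit vector with $e_S(f)\le\epsilon\le1/\Lambda$. Then there is $S'\subset S$ with
\[
\tr T_{S'}^p\le\tr T_S^p-b/2,\qquad e_{S'}(f)\le\Lambda\epsilon .
\]
\end{proposition}

\begin{proof}
Let $\mu(E)=\|\Pi_Ef\|^2$, and define
\[
E_t=\{x\in S:x+te_1\notin S\},\qquad \phi(\sigma)=\frac1{2\sigma}\int_{-\sigma}^\sigma\fm_S(E_t)\,dt.
\]
Since $\fm_S$ has an integrable density, $\phi$ is continuous and tends to $0$ as $\sigma\to0$.

\medskip\noindent\emph{Step 1: linear relations among translates.} Suppose that $\phi(\sigma)\le b$, and put $\tau=\sigma/m$. Let $\psi(t)=\|T_{E_t}\|_p$ be the Schatten $p$-norm of $T_{E_t}$. The set $E_{t+t'}$ is contained in the union of $E_t$ and a translate of $E_{t'}$. Hence $\psi(t+t')\le\psi(t)+\psi(t')$.

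By \eqref{jensen} and Markov's inequality, $\psi(t)^p\le8b$ for all $t\in[-\sigma,\sigma]$ outside a set of measure at most $\sigma/4$. Every $t\in[-\sigma,\sigma]$ is a sum of two points of $[-\sigma,\sigma]$ outside that set. So
\[
\psi(t)\le2(8b)^{1/p}=M^{1/p}/m,\qquad |t|\le\sigma.
\]

Fix $0<t\le\tau$ and let $S^*=\bigcup_{j=0}^m(S-jte_1)$. Each set $(S-jte_1)\setminus S$ is a translate of $E_{-jt}$. Therefore $\|T_{S^*}\|_p\le2M^{1/p}$, and $T_{S^*}$ has at most $m$ eigenvalues larger than $3/4$.

Choose $q$ of degree at most $m$ and length $1$ so that $q(U_t)f$ is orthogonal to the corresponding eigenvectors. Then
\[
\|q(U_t)f\|\le2e_{S^*}(q(U_t)f)\le2\epsilon.
\]
By Lemma \ref{spectral}, there are distinct $a_1,\dots,a_m$ with
\begin{equation}\label{conc}
\int\prod_{j=1}^m\min(1,\tau|\xi-a_j|)^2\,d\mu\le\kappa^2,\qquad \kappa=C^{m^2}\epsilon.
\end{equation}

We take $\Lambda$ so large that $\kappa\le1/2$. The left side of \eqref{conc} is at least $1-m\sup_a\mu([a-1/\tau,a+1/\tau])$, which tends to $1$ as $\tau\to\infty$. So the inequality $\phi(\sigma)\le b$ fails for large $\sigma$. We may therefore fix $\sigma$ with $\phi(\sigma)=b$, and \eqref{conc} holds for this $\sigma$.

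\medskip\noindent\emph{Step 2: local approximation by exponential sums.} Let $X_1,X_2,\dots$ be the connected components of $\bigcup_j[a_j-1/\tau,a_j+1/\tau]$. Write $f=f_0+\sum_{l\ge1}f_l$, where $f_l=\Pi_{X_l}f$ for $l\ge1$, and put
\[
F_l=\Bigl(\prod_{a_j\in X_l}\tau(D-a_j)\Bigr)f_l .
\]
Each $X_l$ has length at most $2m/\tau$. So \eqref{conc} gives $\|f_0\|\le\kappa$ and $\|F_l\|\le(2m)^m\kappa$.

Let $I$ be a segment of length $3\sigma=3m\tau$ parallel to $e_1$. The Volterra operator that inverts $\tau(D-a_j)$ on $I$, with zero initial value, has norm at most $3m$ on $L^2(I)$. Hence, on almost every line parallel to $e_1$, $f_l$ differs on $I$ from a linear combination of the functions $e^{ia_jx_1}$, $a_j\in X_l$, by at most $(3m)^m\|F_l\|_{L^2(I)}$ in norm.

Define $\Phi\ge0$ by $\Phi^2=(m+1)\bigl(|f_0|^2+(3m)^{2m}\sum_l|F_l|^2\bigr)$. Then $\|\Phi\|\le C^{m^2}\epsilon$, and for each such $I$ there is an exponential sum $u_I$ with at most $m$ terms such that
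\begin{equation}\label{approx}
\|f-u_I\|_{L^2(I)}\le\|\Phi\|_{L^2(I)}.
\end{equation}

\medskip\noindent\emph{Step 3: removal.} Let $w(x)$ be the proportion of $t\in[-\sigma,\sigma]$ for which $x+te_1\notin S$. Put
\[
\zeta=\frac b{2M}=\frac1{16(2m)^p},\qquad E=\{x\in S:w(x)\ge\zeta\},\qquad S'=S\setminus E.
\]
Since $b=\phi(\sigma)=\int w\,d\fm_S\le\fm_S(E)+\zeta M$, we have $\fm_S(E)\ge b/2$. By \eqref{jensen}, $\tr T_{S'}^p\le\tr T_S^p-b/2$.

On each line parallel to $e_1$, consider the segments $I_k=[(k-1)\sigma,(k+2)\sigma]$, $k\in\mathbb Z$. If $E$ meets the middle third of $I_k$, then $|I_k\setminus S|\ge\zeta|I_k|/2$. For such a segment, \eqref{turan} and \eqref{approx} give
\[
\|f\|_{L^2(I_k)}\le(C/\zeta)^m\bigl(\|f\|_{L^2(I_k\setminus S)}+\|\Phi\|_{L^2(I_k)}\bigr).
\]
The middle thirds cover the line, and the segments have bounded overlap. We square, sum over $k$, and integrate over the lines to obtain $\|f\|_{L^2(E)}\le(C/\zeta)^mC^{m^2}\epsilon$. Since $m\log(1/\zeta)\le C_pm^2$, the proposition follows.
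\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $M=1+\tr T_S^p$ is finite. Let $\ell=\lceil2M/b\rceil=\lceil16(2m)^p\rceil$. If a unit vector $f\in\ran Q$ satisfied $e_S(f)\le\Lambda^{-\ell}$, we could apply Proposition \ref{shrink} $\ell$ times. This would produce a set $S'$ with $\tr T_{S'}^p\le\tr T_S^p-M<0$, which is impossible. Hence
\[
1-\lambda_1(T_S)\ge\Lambda^{-2\ell}\ge\exp(-C_pM^{p+2}).\qedhere
\]
\end{proof}

\end{document}
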